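\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Cs}{\mathcal{C}^*}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}

\title{\scshape Infinite graphic matroids via even cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A matroid is \emph{tame} if no circuit shares infinitely many elements with a cocircuit. Bowler, Carmesin and Christian proved that the matroids induced by graph-like spaces are exactly the tame matroids whose finite minors are all graphic.

We give a short, self-contained proof. A single parity condition replaces their graph frameworks. The proof needs no signings, no linear or cyclic orders, and no contractions of topological spaces.
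\end{abstract}

\section{Introduction}

An infinite matroid in the sense of \cite{axioms} may have infinite circuits, and these cannot be cycles of a graph. They can, however, be the edge sets of circle-like subspaces of a topological space built from vertices and edges. Adapting a notion of Thomassen and Vella \cite{TV}, Bowler, Carmesin and Christian defined a class of such \emph{graph-like spaces} and determined which matroids they induce. Our aim is to give a simpler proof of their characterisation \cite[Theorems 1.2 and 6.1]{BCC}.

\begin{thm}[Bowler, Carmesin and Christian]\label{main}
For any matroid $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is induced by a graph-like space.
\item $M$ is tame, and each of its finite minors is the cycle matroid of a graph.
\end{enumerate}
\end{thm}

The main task is to build, from a matroid as in (2), a space in which each circuit is the edge set of a \emph{pseudo-circle}. The proof in \cite{BCC}, which is the only one we know of, does this by finding the order in which the edges of each circuit are to be traversed. It uses compactness to obtain a \emph{graph framework}. This consists of three families of sign functions, which must satisfy orthogonality relations, define a cyclic order on each circuit, and obey four compatibility rules. A theory of ordered graph-like spaces then turns each cyclic order into an abstract pseudo-circle. Finally, this pseudo-circle is mapped to the representing space, and the map is shown to be injective and continuous.

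We show that the orders are not needed. Place the ends of the edges in the cube $\{0,1\}^{\Cs}$, where $\Cs$ is the set of cocircuits, so that coordinate $b$ changes exactly along the edges of $b$. We ask for just one thing:
\begin{quote}
\emph{each circuit has an even number of edges leaving each clopen set.}
\end{quote}
This can be arranged by compactness. We then draw the edges as straight segments in a product of intervals and circles. The closure of a circuit is compact by tameness, and its other required properties follow from parity, by intersecting a clopen set with a half-cube or taking their symmetric difference. The implication from (1) to (2) also becomes shorter: we read off a graph for each finite minor from the cuts, and so need no theory of minors of graph-like spaces.

Several ideas come from earlier work. The vertex set $\{0,1\}^{\Cs}$ is the one used in \cite{BCC}. The elementary lemmas in Sections \ref{prelim} and \ref{spaces} also have counterparts there, and we prove them in full. The method of compactness over finite minors is due to Bowler and Carmesin \cite{BC}. So are Lemma~\ref{binary} and its proof, and the minor in Lemma~\ref{exists} is a simplified form of one of theirs. The principle that topological cycles can be recognised by their even intersections with cuts was established by Diestel and K\"uhn \cite{DK} for locally finite graphs, and extended to other compact spaces by Vella and Richter \cite{VR} and by Espinoza, Gartside and Pitz \cite{EGP}. It motivates our parity condition, but we use none of these results.

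Sections \ref{prelim} and \ref{spaces} contain the background on matroids and graph-like spaces. We prove that (1) implies (2) in Section~\ref{forward}, and the converse in Section~\ref{existence}.

\section{Preliminaries}\label{prelim}

Graphs may have loops and parallel edges. For a set $W$ of vertices, the \emph{cut} $\delta(W)$ is the set of edges with exactly one end in $W$. A \emph{bond} is a minimal nonempty cut. In a finite graph, the bonds are the cocircuits of the cycle matroid, every cut is a disjoint union of bonds, and a set of edges is a cut if and only if it meets every cycle evenly.

Throughout, $M$ is a matroid with ground set $E$. We take only the following basic facts from \cite{axioms}.
\begin{itemize}
\item Each independent subset of $X\se E$ extends to a maximal one, a \emph{base of $X$}. If one base of $M$ is finite, then all are. The bases of the dual $M^*$ are the complements of those of $M$.
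\item Each dependent set includes a circuit. If $s$ is a base and $e\notin s$, then $s+e$ includes only one circuit. No circuit meets a cocircuit exactly once.
\item Let $C,D\se E$ be disjoint and let $s$ be a base of $C$. A set $I\se E\sm(C\cup D)$ is independent in the minor $M/C\backslash D$ if and only if $I\cup s$ is independent in $M$. Duality exchanges deletion and contraction, and a minor of a minor is a minor.
\end{itemize}

\begin{lem}\label{basic}
The following hold in any matroid $M$.
\begin{enumerate}
\item A nonempty set meeting no cocircuit exactly once includes a circuit.
\item For distinct edges $e,f$ of a circuit $o$, some cocircuit $b$ has $o\cap b=\{e,f\}$.
\item Every circuit of $M/C\backslash D$ has the form $o\sm C$ for a circuit $o$ of $M$ avoiding $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be independent and $e\in I$. Extend $I$ to a base $s$. The cocircuit included in $(E\sm s)+e$ meets $I$ precisely in $e$. This proves (1). Taking $I=o-f$ gives a cocircuit $b$ with $e\in o\cap b\se\{e,f\}$, and (2) follows.

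For (3), let $o'$ be a circuit of the minor and $s$ a base of $C$. Then $o'\cup s$ includes a circuit $o$ of $M$. This contains every $e\in o'$, because $(o'-e)\cup s$ is independent.
\end{proof}

\begin{cor}\label{recognise}
Let $\mathcal D$ be a set of subsets of $E$ containing all cocircuits. If no member of $\mathcal D$ meets a circuit exactly once, then the minimal nonempty members of $\mathcal D$ are precisely the cocircuits.
\end{cor}

\begin{proof}
Each nonempty member includes a cocircuit by the dual of Lemma~\ref{basic}(1), and no cocircuit includes another.
\end{proof}

\section{Graph-like spaces and pseudo-circles}\label{spaces}

We first recall the definitions from \cite{BCC}.

\begin{dfn}\label{gls}
A \emph{graph-like space} with vertex set $V$ and edge set $E$ is a Hausdorff\footnote{In \cite{BCC} the Hausdorff property is asserted directly after the definition and used from then on. We make it part of the definition, as the other conditions do not formally imply it: consider a single loop whose vertex has the whole space as its only neighbourhood.} space $G$ on the set $V\sqcup((0,1)\times E)$, with continuous maps $\iota_e\colon[0,1]\to G$ for $e\in E$, such that:
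\begin{enumerate}
\item $\iota_e(0),\iota_e(1)\in V$, and $\iota_e(t)=(t,e)$ for $0<t<1$;
\item the restriction of $\iota_e$ to $(0,1)$ is an open map;
\item for distinct $v,v'\in V$ there are disjoint open sets $U\ni v$ and $U'\ni v'$ with $V\se U\cup U'$.
\end{enumerate}
\end{dfn}

The \emph{ends} of $e$ are $\iota_e(0)$ and $\iota_e(1)$, and its \emph{inner points} are the points $(t,e)$. When we treat $e$ as a subset of $G$ we mean $\iota_e([0,1])$. This set is connected and compact, and hence closed. A \emph{subgraph} of $G$ is a subspace that is a union of vertices and edges; it is again a graph-like space. For a subgraph $X$ and a set $Z$ of edges, $X-Z$ is obtained from $X$ by removing the inner points of the edges in $Z$. It is closed in $X$. We write $X-e$ for $X-\{e\}$.

We call $W\se V$ a \emph{side} if there are disjoint open sets $U,U'$ with $U\cap V=W$ and $U'\cap V=V\sm W$. The \emph{topological cuts} are the sets $\delta(W)$ for sides $W$, and the \emph{topological bonds} are the minimal nonempty topological cuts. The sides form a Boolean algebra of subsets of $V$. Indeed, $V$ is a side, complements of sides are sides, and if $(U_i,U_i')$ witnesses that $W_i$ is a side for $i=1,2$, then $(U_1\cap U_2,\,U_1'\cup U_2')$ does so for $W_1\cap W_2$.

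\begin{dfn}
A \emph{pseudo-circle} is a compact connected graph-like space $X$ with at least one edge such that:
\begin{itemize}
\item[(P1)] $X-e$ is connected for every edge $e$;
\item[(P2)] $X-\{e,f\}$ is disconnected for all distinct edges $e,f$;
\item[(P3)] any two distinct vertices are separated in $X-\{e,f\}$ for some pair of edges $e,f$.
\end{itemize}
\end{dfn}

Here two points are \emph{separated} if some clopen set contains exactly one of them. A \emph{topological circuit} of $G$ is the edge set of a subgraph that is a pseudo-circle. The space $G$ \emph{induces} a matroid $M$ on its edge set if its topological circuits are precisely the circuits of $M$ and its topological bonds are precisely the cocircuits of $M$.

\begin{lem}\label{cross}
Let $W$ be a side of $G$, and let $X$ be a compact subgraph. Then only finitely many edges of $X$ lie in $\delta(W)$. If $X$ is connected and meets both $W$ and $V\sm W$, then at least one does.
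\end{lem}

\begin{proof}
Let $U,U'$ witness that $W$ is a side. Together with the open sets $(0,1)\times\{e\}$ they cover $X$, so $X-Z\se U\cup U'$ for some finite set $Z$ of edges of $X$. Any other edge of $X$, being connected, lies within $U$ or within $U'$, and so is not in $\delta(W)$.

The sets $(X-Z)\sm U'$ and $(X-Z)\sm U$ are closed in $X$ and partition $X-Z$. If no edge of $Z$ is in $\delta(W)$, add each edge of $Z$ to the set containing its ends. This partitions $X$ into two closed sets, one including $X\cap W$ and the other $X\cap(V\sm W)$. The second assertion follows.
\end{proof}

\begin{cor}\label{once}
The intersection of a topological circuit and a topological cut is finite and does not have size $1$.
\end{cor}

\begin{proof}
Let $X$ be the pseudo-circle and $\delta(W)$ the cut. Finiteness follows from Lemma~\ref{cross}. If $e$ is an edge of $X$ in $\delta(W)$, then the same lemma applied to $X-e$ gives a second one.
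\end{proof}

\section{Graph-like spaces inducing matroids}\label{forward}

\begin{proof}[Proof that (1) implies (2) in Theorem~\ref{main}]
Let $G$ induce $M$. Then $M$ is tame by Corollary~\ref{once}. Let $N=M/C\backslash D$ be a minor with finite ground set $F$.

Call a side $W$ \emph{admissible} if $\delta(W)$ avoids $C$. The admissible sides form a Boolean algebra, since $\delta(W\cap W')\se\delta(W)\cup\delta(W')$. So their intersections with the finite set $S$ of ends of edges in $F$ form a Boolean algebra of subsets of $S$. The atoms of this algebra partition $S$, and its members are the unions of atoms. Identifying each atom to a single vertex therefore gives a finite graph $H$ with edge set $F$ whose cuts are precisely the sets $\delta(W)\cap F$ with $W$ admissible.

By the dual of Lemma~\ref{basic}(3), each cocircuit of $N$ is $b\cap F$ for some topological bond $b$ avoiding $C$. So it is a cut of $H$. Likewise, each circuit of $N$ is $o\cap F$ for some topological circuit $o\se F\cup C$. For admissible $W$, its intersection with $\delta(W)\cap F$ is $o\cap\delta(W)$, which does not have size $1$. By Corollary~\ref{recognise}, the bonds of $H$ are the cocircuits of $N$. Hence $N$ is the cycle matroid of $H$.
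\end{proof}

\section{Existence}\label{existence}

From now on, $M$ is a tame matroid whose finite minors are all cycle matroids of graphs, and $\Cs$ is its set of cocircuits. We first choose the ends of the edges, and then build the space.

\subsection{Even placements}

We begin with an argument from \cite[Theorem 3.1]{BC}.

\begin{lem}\label{binary}
Every circuit $o$ of $M$ meets every cocircuit $b$ evenly.
\end{lem}

\begin{proof}
The set $Z=o\cap b$ is finite, and we may assume that it contains an edge $e$. It is both a circuit and a cocircuit of $M_1=M/(o\sm Z)\backslash(b\sm Z)$. Extend $Z-e$ to a base $s$ of $M_1$, and let $M_2=M_1/(s\sm Z)$. Then $Z-e$ is a base of $M_2$. The set $Z$ is still a cocircuit, and it is still a circuit because it is the only circuit of $M_1$ in $s+e$.

Dually, by deleting edges outside $Z$ from $M_2$ we obtain a minor $M_3$ in which $Z$ is still a circuit and a cocircuit, and in which the complement of $Z-e$ is a base. As the finite set $Z-e$ remains a base too, $M_3$ is finite. So $Z$ is both a cycle and a bond of a finite graph, and $|Z|$ is even.
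\end{proof}

Let $V=\{0,1\}^{\Cs}$ with the product topology, and let $V_b=\{v\in V\mid v(b)=1\}$ for $b\in\Cs$. For finite $B\se\Cs$, call $W\se V$ \emph{$B$-determined} if whether $v\in W$ depends only on the restriction of $v$ to $B$. As $B$ varies, these sets form a basis of the topology that is closed under finite unions. So by compactness, for any two disjoint closed subsets of $V$ there is such a set including the first and avoiding the second. In particular, these sets are precisely the clopen subsets of $V$.

\begin{dfn}
A \emph{placement} assigns to each $e\in E$ two ends $e^0,e^1\in V$ such that for all $b\in\Cs$,
\[
e^0(b)\neq e^1(b)\iff e\in b.
\]
In other words, it makes $(V,E)$ a graph in which $\delta(V_b)=b$ for all $b$. It is \emph{even} if $|o\cap\delta(W)|$ is even for every circuit $o$ of $M$ and every clopen $W\se V$.
\end{dfn}

If $W$ is $B$-determined, then $\delta(W)\se\bigcup B$. So by tameness, $o\cap\delta(W)$ is finite in any placement.

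\begin{lem}\label{exists}
$M$ has an even placement.
\end{lem}

\begin{proof}
The points $e^0$ can be chosen freely and determine the points $e^1$, so the placements form the compact space $\{0,1\}^{E\times\Cs}$. If $W$ is $B$-determined, then the condition that $|o\cap\delta(W)|$ be even involves only the finitely many values $e^0(b)$ with $b\in B$ and $e\in o\cap\bigcup B$. Hence it defines a closed set of placements. It therefore suffices, given finite sets $O$ of circuits and $B$ of cocircuits, to satisfy the conditions with $o\in O$ and $W$ a $B$-determined set.

Let
\[
\textstyle F=(\bigcup O)\cap(\bigcup B),\qquad C=(\bigcup O)\sm F,\qquad D=E\sm\bigcup O .
\]
By tameness $F$ is finite, so $M/C\backslash D$ is the cycle matroid of a finite graph $H$ with edge set $F$.

Each $b\in B$ avoids $C$. So by Lemmas \ref{basic}(3) and \ref{binary} it meets every cycle of $H$ evenly, and $b\cap F$ is a cut of $H$. Choose $\varphi_b\colon V(H)\to\{0,1\}$ such that the edges of $H$ whose ends get different values are those in $b$. Dually, each $o\in O$ avoids $D$. So it meets every bond of $H$ evenly, and hence every cut of $H$.

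For each $e\in F$, name its ends in $H$ as $x_e$ and $y_e$. Take any placement with $e^0(b)=\varphi_b(x_e)$ for all $e\in F$ and $b\in B$. Then also $e^1(b)=\varphi_b(y_e)$ for these $e$ and $b$. Let $W$ be $B$-determined. Then $\delta(W)\cap F$ is the cut of $H$ given by those vertices $x$ for which $(\varphi_b(x))_{b\in B}$ is the restriction of a point of $W$. For $o\in O$ we have $o\cap\delta(W)\se F$. So $o\cap\delta(W)$ is the intersection of $o$ with a cut of $H$, and has even size.
\end{proof}

\subsection{From even placements to graph-like spaces}

Fix an even placement. We work in the compact Hausdorff space
\[
K=[0,1]^{\Cs}\times(\Rbb/\Zbb)^E ,
\]
writing $z(b)$ and $z(e)$ for the coordinates of a point $z$. The second factor serves to keep the edges apart. Identify $V$ with the subspace $V\times\{0\}$, and define continuous maps $\iota_e\colon[0,1]\to K$ by
\[
\iota_e(t)(b)=(1-t)\,e^0(b)+t\,e^1(b),\qquad
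\iota_e(t)(f)=\begin{cases} t+\Zbb&\text{if }f=e,\\ 0&\text{if }f\in E-e.\end{cases}
\]
Let $G$ be the subspace $V\cup\bigcup_{e\in E}\iota_e([0,1])$ of $K$. By construction,
\begin{equation}\label{coordinate}
\text{a point $z\in G$ has $0<z(b)<1$ only if it is an inner point of an edge in $b$.}\tag{$*$}
\end{equation}

\begin{lem}\label{bonds}
$G$ is a graph-like space, its sides are the clopen subsets of $V$, and its topological bonds are the cocircuits of $M$.
\end{lem}

\begin{proof}
We have $\iota_e(0)=e^0$ and $\iota_e(1)=e^1$. For $0<t<1$, the point $\iota_e(t)$ is the only $z\in G$ with $z(e)=t+\Zbb$, so we may identify it with $(t,e)$. For the same reason, if $J\se(0,1)$ is open then so is $\iota_e(J)=\{z\in G\mid z(e)\in J+\Zbb\}$. The open sets given by $z(b)>1/2$ and $z(b)<1/2$ show that each $V_b$ is a side. As distinct vertices differ in some coordinate $b$, all conditions of Definition~\ref{gls} hold.

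Every side is clopen in $V$. Conversely, every clopen subset of $V$ is a finite Boolean combination of the sets $V_b$, and so is a side. Thus each cocircuit $b=\delta(V_b)$ is a topological cut, and each topological cut meets each circuit of $M$ evenly. Now apply Corollary~\ref{recognise}.
\end{proof}

For a circuit $o$ of $M$, let $\overline o$ be the closure in $K$ of the union of the edges in $o$.

\begin{lem}\label{circle}
$\overline o$ is a subgraph of $G$ with edge set $o$, and it is a pseudo-circle.
\end{lem}

\begin{proof}
Let $z\in\overline o\sm V$. Then $z(e)\neq0$ for some $e\in E$, or $0<z(b)<1$ for some $b\in\Cs$. This condition defines an open neighbourhood of $z$ in $K$ meeting only finitely many edges of $o$: at most $e$ in the first case, and only those in $o\cap b$ in the second. As edges are closed, $z$ lies on one of them. So $\overline o$ is a subgraph of $G$ with edge set $o$. It is compact because it is closed in $K$.

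\smallskip
\emph{Proof of} (P1). Suppose that $\overline o-e$ is the disjoint union of nonempty closed sets $A$ and $A'$. Choose a clopen $W\se V$ including $A\cap V$ and avoiding $A'\cap V$. Each edge of $o-e$ lies within $A$ or within $A'$, so $o\cap\delta(W)\se\{e\}$. As the placement is even, $e\notin\delta(W)$. By symmetry, we may assume that both ends of $e$ are in $A$.

Then $A'$ is the complement in $\overline o$ of the closed set $A\cup\iota_e([0,1])$, so it is open in $\overline o$. Since the union of the edges of $o$ is dense in $\overline o$, the set $A'$ meets, and hence includes, some edge $f\in o-e$. By Lemma~\ref{basic}(2) there is a cocircuit $b$ with $o\cap b=\{e,f\}$. The edges within $A'$ have no end in $W$. All other edges of $o$ have both ends in $W$, and of these only $e$ lies in $\delta(V_b)=b$. Hence
\[
o\cap\delta(W\cap V_b)=\{e\},
\]
which contradicts evenness. So $\overline o-e$ is connected. Adding back $e$ shows that $\overline o$ is connected too.

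\smallskip
\emph{Proof of} (P2). Given distinct $e,f\in o$, take a cocircuit $b$ with $o\cap b=\{e,f\}$. By \eqref{coordinate}, the continuous function $z\mapsto z(b)$ takes only the values $0$ and $1$ on $\overline o-\{e,f\}$. It takes both, at the ends of $e$.

\smallskip
\emph{Proof of} (P3). Let $u,v$ be distinct vertices of $\overline o$. Among the clopen sets $W\se V$ containing exactly one of them, choose one with $|o\cap\delta(W)|$ least. This number is even, and it is nonzero by Lemma~\ref{cross}. So we may pick distinct $e,f\in o\cap\delta(W)$ and a cocircuit $b$ with $o\cap b=\{e,f\}$. Since $\delta(W\sd V_b)=\delta(W)\sd b$, we have
\[
o\cap\delta(W\sd V_b)=(o\cap\delta(W))\sm\{e,f\}.
\]
By minimality, $W\sd V_b$ contains both or neither of $u$ and $v$. Hence $u(b)\neq v(b)$. As in the proof of (P2), the function $z\mapsto z(b)$ now separates $u$ from $v$ in $\overline o-\{e,f\}$.
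\end{proof}

\begin{lem}\label{nomore}
Every topological circuit of $G$ is a circuit of $M$.
\end{lem}

\begin{proof}
Let $X$ be a pseudo-circle in $G$ with edge set $w$. By Lemma~\ref{bonds} and Corollary~\ref{once}, $w$ meets no cocircuit exactly once. So it includes a circuit $o$ by Lemma~\ref{basic}(1). As $X$ is compact, $\overline o\se X$.

Suppose that there is some $f\in w\sm o$, and pick $e\in o$. By (P2), we can partition $X-\{e,f\}$ into two nonempty closed sets. One of them includes $\overline o-e$, which is connected by Lemma~\ref{circle}, and so contains both ends of $e$. Adding $e$ to that set gives a partition of $X-f$ into two nonempty closed sets, contrary to (P1). Hence $w=o$.
\end{proof}

By Lemmas \ref{bonds}, \ref{circle} and \ref{nomore}, the graph-like space $G$ induces $M$. So (2) implies (1), and Theorem~\ref{main} is proved.\qed

\end{document}
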